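\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\AD}{\mathrm{A}(\mathbb{D})}
\newcommand{\CT}{\mathrm{C}(\mathbb{T})}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{e}}}
\newcommand{\SA}{\AD\times_\alpha\bZ^+}
\newcommand{\SC}{\CT\times_\alpha\bZ^+}

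\begin{document}
\title[Semicrossed products without commutant lifting]
{Semicrossed products of the disk algebra without commutant lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be composition with a finite Blaschke product $b$. Davidson and
Katsoulis proved that $\SA$ sits completely isometrically in $\SC$, and that its
C*-envelope is the crossed product of a solenoid system, up to strong Morita
equivalence if $b$ is constant. We derive these statements from one norm formula,
which we prove by elementary Hilbert space geometry. Commutant lifting, maximal
dilations and C*-correspondences are not used. For constant $b$ the argument
determines the C*-envelope up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be a unital completely contractive endomorphism of a unital operator
algebra $\cA$. A covariant representation consists of a unital completely
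contractive representation $\rho$ of $\cA$ and a contraction $T$ with
$\rho(a)T=T\rho(\alpha(a))$ for $a\in\cA$. The semicrossed product
$\cA\times_\alpha\bZ^+$, which originates in work of Peters \cite{Pet}, is obtained
by completing the polynomials $p=\sum\ft^ia_i$, multiplied according to
$a\ft=\ft\alpha(a)$, in the norm
\[
 \|p\|=\sup_{(\rho,T)}\Big\|\sum T^i\rho(a_i)\Big\| .
\]
Polynomials with matrix coefficients are normed in the same way.

We take $\cA$ to be the disk algebra $\AD$ or $\CT$, and $\alpha(f)=f\circ b$ for a
finite Blaschke product $b$. Davidson and Katsoulis \cite{DK} showed that the
canonical map of $\SA$ into $\SC$ is completely isometric, and went on to compute
the C*-envelope of $\SA$. They obtain the imbedding from the commutant lifting
theorem. For the envelope they use the gauge action on a Cuntz--Pimsner algebra,
followed by a theorem of Kakariadis and Katsoulis \cite{KK} if $b$ is not constant,
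and by the technique of adding tails to C*-correspondences \cite{MT,DR,KK2} if it is.

This note gives a direct proof. We show that the norm of $\SA$ can be computed on
the orbits of $b$ in the circle, and read off the imbedding and both envelopes from
that formula. For $b(z)=z$ the formula is the matrix form of And\^o's inequality
\cite{An}, which is therefore proved along the way. The main point is to change the
unknown in the relation $VY=Yb(V)$. Commutant lifting fixes a dilation $V$ of
$\rho(z)$ and solves for a dilation $Y$ of $T$. We fix an isometry $Y$, and solve
\[
 V_{n+1}Y=Yb(V_n)
\]
for $V_1,V_2,\dots$ in turn. Each of these equations only asks us to extend an
isometry from a subspace. Taking the direct sum of the $V_n$ and tensoring $Y$ with
the shift restores the original relation. The proof of the norm formula assumes
nothing beyond von Neumann's inequality and the functional calculus. For the
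envelopes we add three general facts, stated as (F1)--(F3) below.

These algebras were first studied by Buske and Peters \cite{BP}. A second proof of
the result of \cite{DK} for non-constant $b$ is given in \cite[Theorem 13.1]{DK2},
as an application of a general theory of commutant lifting. Dilations of pairs
satisfying inner covariance relations are also studied by Ghosh and Sau \cite{GS}.
Several of our ingredients are borrowed. Correcting a product of two isometries by
an operator that fixes the original space is And\^o's idea \cite{An}, and it is
applied to automorphisms of tensor algebras in \cite[Section 3]{KK}. Our addition
is the recursion, which makes the nonlinearity of $b$ harmless. Step~2 below is the
usual uniqueness argument for minimal unitary dilations, and Step~3 uses the standard
model of a strict contraction, also known as the Poisson kernel; see
\cite{SF,Pop}. For $\rC(X)\times_\alpha\bZ^+$, the orbit formula and the passage
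from orbits to the solenoid are due to Peters \cite{Pet,Pet2}.
Lemma~\ref{unitaries} is well known, and the map $e$ in Theorem~\ref{constant} is
taken from \cite{DK}.

\section{The Disk Algebra}

Fix a finite Blaschke product $b$, possibly a unimodular constant, and let
$b^{(n)}$ be its $n$th iterate. Call $(A,T)$ a \emph{covariant pair} if $A$ and $T$
are contractions on a Hilbert space and $AT=Tb(A)$. By the matrix von Neumann
inequality, the covariant representations of $(\AD,\alpha)$ correspond to the
covariant pairs, with $\rho(f)=f(A)$. Those of $(\CT,\alpha)$ correspond to the
covariant pairs in which $A$ is unitary. Indeed, such a pair also satisfies
$A^*T=Tb(A)^*$, and $z,\bar z$ generate $\CT$.

Throughout, $p=\sum_{i=0}^d\ft^if_i$ has coefficients in some matrix algebra over
$\AD$, and $p(A,T)=\sum T^if_i(A)$, with ampliations suppressed. If a coisometry
$\Gamma$ satisfies $\Gamma A'=A\Gamma$ and $\Gamma T'=T\Gamma$, then
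$p(A,T)=\Gamma p(A',T')\Gamma^*$, and so
\begin{equation}\label{quotient}
 \|p(A,T)\|\le\|p(A',T')\| .
\end{equation}
Note also that an isometry $V$ extends to the unitary
$U=\left[\begin{smallmatrix}V&I-VV^*\\0&V^*\end{smallmatrix}\right]$. Hence $b(V)$,
being a restriction of the unitary $b(U)$, is an isometry.

Let $\Sigma$ be the unilateral shift on $\ell^2=\ell^2(\bZ^+)$, with basis
$(\delta_n)$. Each $x\in\bT$ gives a covariant pair $(D_x,\Sigma)$, where $D_x$ is
the unitary
\[
 D_x=\operatorname{diag}\big(x,b(x),b^{(2)}(x),\dots\big).
\]

\begin{thm}\label{main}
Let $\alpha(f)=f\circ b$, where $b$ is any finite Blaschke product. The norm of $p$,
computed in either $\SA$ or $\SC$, equals
\[
 \sup_{x\in\bT}\|p(D_x,\Sigma)\| .
\]
In particular, the canonical map $\SA\to\SC$ is completely isometric.
\end{thm}

\begin{proof}
Each $(D_x,\Sigma)$ gives a covariant representation of both systems. So it suffices
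to bound $\|p(A,T)\|$ by the displayed supremum for an arbitrary covariant pair
$(A,T)$ on a space $\cH$.

\smallskip\noindent
\emph{Step 1. There is a covariant pair of isometries $(V,Y)$ such that
$\|p(A,T)\|\le\|p(V,Y)\|$.}

Let $\cK=\cH\oplus\cE$, where $\dim\cE$ is infinite and at least $\dim\cH$, and let
$P$ be the projection onto $\cH$. Fix an isometry $J\colon\cK\to\cE$ with
$\dim(\cE\ominus J\cK)=\dim\cE$. By a \emph{lift} of a contraction $C$ on $\cH$ we
mean an isometry $X$ on $\cK$ with $PX=CP$. One such lift is
\[
 \widehat C=CP+J\big(I-(CP)^*CP\big)^{1/2}.
\]
A product of lifts is a lift of the product, and if $X$ lifts $C$ then $b(X)$ lifts
$b(C)$.

Starting from $V_0=\widehat A$, we construct lifts $V_n$ of $A$ with
\begin{equation}\label{recursion}
 V_{n+1}\widehat T=\widehat T\,b(V_n).
\end{equation}
Given $V_n$, the isometries $\widehat A\widehat T$ and $\widehat Tb(V_n)$ lift the
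same operator $AT=Tb(A)$. For $k\in\cK$, the vectors $\widehat A\widehat Tk$ and
$\widehat Tb(V_n)k$ thus have the same norm and the same component in $\cH$.
Therefore
\[
 P^\perp\widehat A\widehat Tk\longmapsto P^\perp\widehat Tb(V_n)k
\]
defines an isometry from a closed subspace of $\cE$ into $J\cK$. Extend it to an
isometry $G$ of $\cE$ by sending the orthogonal complement of that subspace into
$\cE\ominus J\cK$. Then $V_{n+1}=(I_\cH\oplus G)\widehat A$ is a lift of $A$
satisfying \eqref{recursion}.

On $\cK\otimes\ell^2$, put $V=\operatorname{diag}(V_0,V_1,\dots)$ and
$Y=\widehat T\otimes\Sigma$. These are isometries, and \eqref{recursion} says that
$VY=Yb(V)$. By \eqref{quotient} with $\Gamma=P\otimes I$,
\[
 \|p(V,Y)\|\ge\|p(A\otimes I,T\otimes\Sigma)\|
 =\Big\|\sum T^if_i(A)\otimes\Sigma^i\Big\| .
\]
For $N>d$, the compression of the last operator to
$\cH\otimes(\delta_1+\dots+\delta_N)$ is $\sum(1-\frac iN)T^if_i(A)$, which tends to
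$p(A,T)$ as $N\to\infty$.

\smallskip\noindent
\emph{Step 2. The pair $(V,Y)$ extends to a covariant pair $(U,S)$ with $U$ unitary.
In particular, $\|p(V,Y)\|\le\|p(U,S)\|$.}

Let $\cM$ be the space on which $V$ acts, and let $U$ be a unitary extension of $V$.
For $k,l\in\cM$ and $n\ge0$,
\[
 \langle U^nYk,Yl\rangle=\langle Yb(V)^nk,Yl\rangle=\langle b(U)^nk,l\rangle .
\]
By complex conjugation the outer terms agree for $n<0$ as well. Hence
$S\,b(U)^nk=U^nYk$, for $n\in\bZ$ and $k\in\cM$, defines an isometry on
$\bigvee_{n\in\bZ}b(U)^n\cM$. This subspace reduces $b(U)$; set $S=0$ on its
orthogonal complement. Then $US=Sb(U)$ and $S|_\cM=Y$.

The two norms of $p$ are now known to agree, and it remains to compute them.

\smallskip\noindent
\emph{Step 3. If $(U,S)$ is a covariant pair and $U$ is unitary, then
$\|p(U,S)\|\le\sup_x\|p(D_x,\Sigma)\|$.}

Replacing $S$ by $rS$ and letting $r\uparrow1$, we may assume that $\|S\|<1$. Since
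$USS^*U^*=Sb(U)b(U)^*S^*=SS^*$, the operator $\Delta=(I-SS^*)^{1/2}$ commutes with
$U$. Put
\[
 \Gamma=\begin{bmatrix}\Delta&S\Delta&S^2\Delta&\cdots\end{bmatrix},
 \qquad D_U=\operatorname{diag}\big(U,b(U),b^{(2)}(U),\dots\big).
\]
The series for $\Gamma\Gamma^*$ telescopes to $I$. We have
$\Gamma(I\otimes\Sigma)=S\Gamma$, and $\Gamma D_U=U\Gamma$ because
$S^nb^{(n)}(U)=US^n$. By \eqref{quotient},
$\|p(U,S)\|\le\|p(D_U,I\otimes\Sigma)\|$. Finally, a finite section of the matrix
$p(D_x,\Sigma)$ is a continuous matrix function $F(x)$ on $\bT$. The corresponding
section of $p(D_U,I\otimes\Sigma)$ is $F(U)$, and $\|F(U)\|\le\sup_x\|F(x)\|$.
\end{proof}

We turn to C*-envelopes. In the first two of the following facts, $\cA$ is a unital
operator algebra which generates a C*-algebra $\cC$.

\begin{itemize}
\item[(F1)] A closed ideal $\cJ$ of $\cC$ is a \emph{boundary ideal} if the quotient
map $\cC\to\cC/\cJ$ is completely isometric on $\cA$. If $0$ is the only boundary
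ideal, then $\cC=\cenv(\cA)$ \cite{Arv,Ham}.

\item[(F2)] Every unital completely contractive map $\cA\to\cB(\cH)$ is the
compression to $\cH$ of a unital $*$-representation of $\cC$ on a space containing
$\cH$ \cite{Arv}.

\item[(F3)] Let $s$ be a homeomorphism of a locally compact Hausdorff space
$\Omega$. The crossed product $\rC_0(\Omega)\times_s\bZ$ is the closed span of the
elements $w^nf$, where $w$ is a unitary multiplier and $wfw^*=f\circ s$. For
$\omega\in\Omega$ it has a representation on $\ell^2(\bZ)$ given by
\[
 \pi_\omega(f)\delta_n=f(s^{-n}\omega)\delta_n,\qquad
 \pi_\omega(w)\delta_n=\delta_{n+1}.
\]
The direct sum of the $\pi_\omega$ over any set of points whose orbits have dense
union is faithful \cite[Section 7.7]{Ped}.
\end{itemize}

\begin{lem}\label{unitaries}
If $\cC$ is generated by unitaries that belong to $\cA$, then $\cC=\cenv(\cA)$.
\end{lem}

\begin{proof}
Take $\cC\subset\cB(\cH)$ unitally, and let $\cJ$ be a boundary ideal. Applying (F2)
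to the map $a+\cJ\mapsto a$, we get a unital $*$-representation $\tau$ of $\cC$ which
vanishes on $\cJ$ and satisfies $P_\cH\tau(a)|_\cH=a$ for $a\in\cA$. A unitary whose
compression to $\cH$ is unitary is reduced by $\cH$. So $\cH$ reduces $\tau$, and
$\tau(c)|_\cH=c$ for all $c\in\cC$. Thus $\cJ=0$.
\end{proof}

\begin{defn}
For a proper continuous surjection $\varphi$ of a locally compact Hausdorff space
$X$, let $\cS_\varphi\subset X^{\bN}$ be the space of sequences $(x_1,x_2,\dots)$
with $\varphi(x_{n+1})=x_n$ for all $n$. The \emph{solenoid system} is this space
with the homeomorphism $s(x_1,x_2,\dots)=(x_2,x_3,\dots)$, whose inverse is
$(x_1,x_2,\dots)\mapsto(\varphi(x_1),x_1,x_2,\dots)$.
\end{defn}

\begin{cor}\label{nonconstant}
If $b$ is not constant, then
\[
 \cenv(\SA)\simeq\rC(\cS_b)\times_s\bZ .
\]
\end{cor}

\begin{proof}
Let $u\in\rC(\cS_b)$ be the first coordinate. It is unitary, and
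$w^*uw=u\circ s^{-1}=b(u)$. The coordinates $w^nuw^{-n}$, $n\ge0$, separate points,
so $u$ and $w$ generate the crossed product.

Let $\omega=(x_1,x_2,\dots)\in\cS_b$ and $m\ge1$. The subspace
$\bigvee_{n>-m}\delta_n$ is invariant for $(\pi_\omega(u),\pi_\omega(w))$, and the
restricted pair is a copy of $(D_{x_m},\Sigma)$. These subspaces increase and have
dense union, so
\[
 \|\pi_\omega(p(u,w))\|=\sup_m\|p(D_{x_m},\Sigma)\| .
\]
Since $b(\bT)=\bT$, every point of $\bT$ is the first term of some $\omega$. By (F3)
and Theorem~\ref{main}, the homomorphism $p\mapsto p(u,w)$ is completely isometric.
Now apply Lemma~\ref{unitaries}.
\end{proof}

The dilation theorem of \cite{DK} follows at once.

\begin{cor}
If $b$ is not constant and $(A,T)$ is a covariant pair on $\cH$, then some Hilbert
space containing $\cH$ carries unitaries $U,W$ with $UW=Wb(U)$ and
$P_\cH W^mU^n|_\cH=T^mA^n$ for all $m,n\ge0$.
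\end{cor}

\begin{proof}
By (F2), the map $p(u,w)\mapsto p(A,T)$ is a compression of a $*$-representation
$\tau$ of $\rC(\cS_b)\times_s\bZ$. Take $U=\tau(u)$ and $W=\tau(w)$.
\end{proof}

For constant $b$, Theorem~\ref{main} displays the envelope concretely. Let $\fK$
denote the compact operators on $\ell^2$, with matrix units $E_{ij}$, and let
$\cT=\rC^*(\Sigma)\supset\fK$ be the Toeplitz algebra. Identifying $\cT$ with the
constant functions, form the C*-algebra
\[
 \cC=\cT+\rC(\bT,\fK)\subset\rC(\bT,\cT).
\]
Define $e\colon\bT\times\bN\to\bT\times\bN$ by $e(x,1)=(1,1)$ and $e(x,n)=(x,n-1)$
for $n\ge2$. The space $\cS_e$ is not compact, so we write $\rC_0(\cS_e)$ for the
algebra denoted $\rC(\cS_e)$ in \cite{DK}.

\begin{thm}\label{constant}
If $b$ is a constant $\lambda\in\bT$, then $\cenv(\SA)\simeq\cC$. This algebra is a
full corner of $\rC_0(\cS_e)\times_s\bZ$, and hence is strongly Morita equivalent
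to it.
\end{thm}

\begin{proof}
Here $D_x=\lambda I+(x-\lambda)E_{00}$. Let $u\in\cC$ be the function $x\mapsto D_x$.
By Theorem~\ref{main}, $p\mapsto p(u,\Sigma)$ imbeds $\SA$ completely isometrically
in $\cC$. Since $\rC^*(u,\Sigma)$ contains $\cT$ and $uE_{00}=zE_{00}$, it is all of
$\cC$.

Let $\cJ$ be a non-zero closed ideal of $\cC$. Multiplying by matrix units, we find
$gE_{00}\in\cJ$ with $g\in\CT$ and $\|g\|=1$. Choose $\zeta\in\bT\setminus\{\lambda\}$
with $g(\zeta)\ne0$, and an automorphism $\theta$ of the disk with
$\theta(\lambda)=1$ and $\theta(\zeta)=-1$. Then $f=1-\theta\in\AD$ vanishes at
$\lambda$, so $f(u)=fE_{00}$. As $|f|$ attains its maximum only at $\zeta$,
\[
 \|f(u)+\cJ\|\le\big\|f\,(1-|g|^2)\big\|<\|f\|=\|f(u)\| .
\]
So $\cJ$ is not a boundary ideal, and $\cC$ is the C*-envelope by (F1).

Next we list the points of $\cS_e$. Write $\infty$ for the constant sequence with
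value $(1,1)$, and put $\omega_x=((x,1),(x,2),\dots)$. Any point other than $\infty$
has a term $(x,n)$ with $n\ge2$, and that term determines all the others. Such a point
is therefore $s^{-k}\omega_x$ for a unique $(x,k)\in\bT\times\bZ$. The $\omega_x$ form
a clopen circle, namely the set of sequences with second term in $\bT\times\{2\}$. Thus
$\cS_e\setminus\{\infty\}$ is homeomorphic to $\bT\times\bZ$, and it is dense because
$s^{-k}\omega_x\to\infty$ as $k\to+\infty$. The sequences with first term in
$\bT\times\{1\}$ form the compact open set $Q=(\bT\times\bZ^+)\cup\{\infty\}$. If $q$
is its characteristic function, then
\[
 \rC_0(\cS_e)=\rC_0(\bT\times\bZ)+\mathbb{C}q .
\]

By (F3) we may identify an element $a$ of the crossed product with the function
$x\mapsto\pi_{\omega_x}(a)$. Then $w$ is the bilateral shift and $q$ is the
projection onto $\ell^2(\bZ^+)$. The closed span of the spaces
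$w^n\rC_0(\bT\times\bZ)$ consists of all continuous functions from $\bT$ to the
compact operators on $\ell^2(\bZ)$. The corner $q(\rC_0(\cS_e)\times_s\bZ)q$ is
consequently the closed span of $\rC(\bT,\fK)$ and the operators $qw^nq$, which are
the powers of $\Sigma$ and $\Sigma^*$. This is $\cC$. The corner is full, because the
supports $s^{-n}(Q)$ of the projections $w^nqw^{-n}$ cover $\cS_e$.
\end{proof}

The algebra $\SC$ has the same C*-envelope in both cases, as was also shown in
\cite{DK}. Indeed, the operator $\Gamma$ in Step~3 intertwines two unitaries and hence
their adjoints, so the norm formula holds for coefficients in $\CT$. Both imbeddings
above therefore extend completely isometrically to $\SC$, and a boundary ideal for
$\SC$ is also one for $\SA$.

\end{document}
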